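\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{eucal}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ulambda}{\underline{\lambda}}
\newcommand{\umu}{\underline{\smash{\mu}}}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tiny\tt arXiv:#1}}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\title[Invariants of universal homogeneous tensor spaces]{A short proof of the fundamental theorems \\ for universal homogeneous tensor spaces}
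\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Danelon and Snowden recently determined the vector invariants of the automorphism group of a universal homogeneous tensor space. We deduce their theorem directly from the definitions, by writing down an affine-linear section of the Gram map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Witt's theorem, two linearly independent $m$-tuples in a finite dimensional non-degenerate quadratic space lie in the same orbit of the orthogonal group exactly when they have the same Gram matrix. On such tuples, an invariant polynomial is therefore a \emph{function} of the Gram matrix. The real content of the first fundamental theorem of invariant theory is that this function is a \emph{polynomial}.

Harman and Snowden \cite{HS1} found spaces with forms of higher degree in which Witt's theorem still holds. The basic example is a vector space $V$ of countable dimension, over a field $k$ of characteristic~0, with a symmetric $n$-linear form $\omega$, where $n \ge 1$. It is characterized by two properties. It is \defn{universal}: it contains a copy of each finite dimensional space with such a form. And it is \defn{homogeneous}: each isometry between finite dimensional subspaces extends to an element of the group $G$ of automorphisms of $(V,\omega)$. Working over an algebraically closed field, Danelon and Snowden proved the following.

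\begin{theorem}[{\cite[Theorem~1.1]{DS}}] \label{thm:intro}
The $G$-invariant symmetric forms on $V^m$ make up a polynomial ring, whose variables are the functions $\omega(v_{i_1}, \ldots, v_{i_n})$ with $1 \le i_1 \le \cdots \le i_n \le m$.
\end{theorem}

Their main result \cite[Theorem~5.2]{DS} extends this to any finite list of forms of any symmetry types. We give a new proof of that result in full; see Theorem~\ref{thm:main}. The proof does not need $k$ to be algebraically closed, nor the lower bound on $m$ that is assumed for convenience in \cite{DS}.

The idea is already visible when $m=1$. Put $q(v)=\omega(v,\ldots,v)$. By universality, there are independent vectors $u,w \in V$ with $q(yu+zw)=y^{n-1}z$ for all $y,z \in k$. The line $t \mapsto u+tw$ misses the origin, and $q(u+tw)=t$. By homogeneity, an invariant form $f$ satisfies
\begin{displaymath}
f(v)=f(u+q(v)w)
\end{displaymath}
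for all $v \ne 0$, and the right side is plainly a polynomial in $q(v)$. In general, we replace the line by an affine subspace of $V^m$ that consists of independent tuples and realizes each possible ``Gram matrix'' exactly once. Restriction to this subspace expresses any invariant in terms of the generators, and also shows that the generators satisfy no relations.

The only earlier proof we know is the one in \cite{DS}, which has two halves. The first computes the Hilbert series of the invariant ring. It starts from the description of tensor invariants in \cite[Lemma~4.12]{HS1}, in terms of the generalized Brauer category of \cite{Sn}, and passes through Schur--Weyl duality and $\GL$-varieties. The second shows that the generators have infinite strength, so that they are algebraically independent by a theorem of Erman, Sam and Snowden \cite{ESS}. Our argument needs none of these results. In particular, it gives the tensor invariants as a consequence (Remark~\ref{rmk:tensor}).

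The general strategy is classical. For computing invariants by restriction to a section, see \cite{PV}; for proofs of the first fundamental theorem that factor an invariant through the Gram map, see \cite[Appendix~1]{ABP} and \cite{DLZ}. Our section also has precursors, notably in \cite{HS1} and \cite{FH}, which we describe in Remark~\ref{rmk:credit}.

\subsection{Notation}

The following symbols are used throughout.
\begin{description}[align=right,labelwidth=2.25cm,leftmargin=!]
\item[ $k$ ] an arbitrary field of characteristic~0
\item[ $\cP(X)$ ] the ring of symmetric forms on a vector space $X$
\item[ $\bS_{\ulambda}$ ] the sum of the Schur functors $\bS_{\lambda_1}, \ldots, \bS_{\lambda_r}$
\item[ $E$ ] the space $k^m$
\item[ $A$ ] the space of $\ulambda$-structures on $E$
\item[ $q$ ] the Gram map $V^m \to A$
\end{description}

\section{Background}

\subsection{Symmetric forms} \label{ss:forms}

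For a vector space $X$, let $\cP_d(X)$ consist of the functions $x \mapsto b(x,\ldots,x)$, where $b \colon X^d \to k$ is multi-linear. By averaging, one may take $b$ to be symmetric. The \defn{ring of symmetric forms} is $\cP(X)=\bigoplus_{d \ge 0} \cP_d(X)$; as $k$ is infinite, it is a ring of functions on $X$. If $f \in \cP(X)$ and $x_0, \ldots, x_N \in X$, then expanding by multi-linearity shows that $f(x_0+t_1x_1+\cdots+t_Nx_N)$ is a polynomial in $t_1, \ldots, t_N$.

\subsection{Tensor spaces} \label{ss:spaces}

Let $\lambda$ be a partition of $d$. A \defn{$\lambda$-form} on $X$ is an element $a \in \bS_{\lambda}(X)^*$. Its pull-back along a linear map $\phi \colon Y \to X$ is $\phi^*a=a \circ \bS_{\lambda}(\phi)$. This is linear in $a$, and homogeneous of degree $d$ in $\phi$, in the sense that
\begin{equation} \label{eq:degree}
\phi \mapsto (\phi^*a)(y) \quad \text{belongs to } \cP_d(\Hom(Y,X)) \text{ for each } y \in \bS_{\lambda}(Y).
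\end{equation}
Indeed, $\bS_{\lambda}$ is a subfunctor of the $d$th tensor power. If we extend $a$ to a functional on $X^{\otimes d}$, the function in question becomes $\phi \mapsto a((\phi \otimes \cdots \otimes \phi)(y))$.

Fix a tuple of partitions $\ulambda=[\lambda_1, \ldots, \lambda_r]$ that is \defn{pure}, meaning that $\vert \lambda_i \vert \ge 1$ for all $i$. A \defn{$\ulambda$-structure} on $X$ is an element of $\bS_{\ulambda}(X)^*=\bigoplus_i \bS_{\lambda_i}(X)^*$, and a vector space with such a structure is a \defn{$\ulambda$-space}. An \defn{embedding} $(W,\eta) \to (V,\omega)$ is a linear injection $\phi$ with $\phi^*\omega=\eta$. We call $(V,\omega)$ \defn{universal} if each finite dimensional $(W,\eta)$ admits an embedding into it, and \defn{homogeneous} if, for each finite dimensional $(W,\eta)$, any two such embeddings differ by an automorphism of $(V,\omega)$.

By \cite[Theorem~A]{HS1}, there is exactly one universal homogeneous $\ulambda$-space of countable dimension, up to isomorphism. This is the space considered in \cite{DS}. We will use only its two defining properties.

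\subsection{The Gram map} \label{ss:gram}

Let $(V,\omega)$ be a $\ulambda$-space with automorphism group $G$, and let $m \ge 0$. Put $E=k^m$ and identify $V^m$ with $\Hom(E,V)$, so that linearly independent tuples correspond to injective maps. The $\ulambda$-structures on $E$ form a finite dimensional vector space $A=\bS_{\ulambda}(E)^*$, with coordinate ring $k[A]=\Sym(\bS_{\ulambda}(E))$. The \defn{Gram map} is
\begin{displaymath}
q \colon V^m \to A, \qquad q(v)=v^*\omega.
\end{displaymath}
Its coordinates are symmetric forms by \eqref{eq:degree}, and $q(gv)=v^*g^*\omega=q(v)$ for $g \in G$. Composition with $q$ is thus a ring homomorphism
\begin{equation} \label{eq:ringmap}
q^* \colon \Sym(\bS_{\ulambda}(E)) \to \cP(V^m)^G.
\end{equation}
It preserves degrees when $\bS_{\lambda_i}(E)$ is placed in degree $\vert \lambda_i \vert$.

\begin{remark}
This is the map \cite[(5.1)]{DS} in different notation. To compare them, put $U=E^*$, so that $V^m=U \otimes V$ and $\bS_{\lambda}(E)=\bS_{\lambda}(U)^*$. Take $\lambda=\lambda_i$ and $d=\vert \lambda \vert$, and let $\omega_i$ be the $i$th component of $\omega$. In \cite[\S 2.3]{DS}, the form attached to $\alpha \in \bS_{\lambda}(U)^*$ is the composition of $\alpha \otimes \omega_i$ with the Cauchy projection
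\begin{displaymath}
\Sym^d(U \otimes V) \to \bS_{\lambda}(U) \otimes \bS_{\lambda}(V) = \Hom(\bS_{\lambda}(E), \bS_{\lambda}(V)).
\end{displaymath}
This projection is $v^d \mapsto \bS_{\lambda}(v)$, up to a non-zero normalizing constant that only rescales the generators. The form is therefore $v \mapsto \omega_i(\bS_{\lambda}(v)\alpha)$, which is $q^*(\alpha)$.
\end{remark}

\section{The main theorem} \label{s:main}

We keep the notation of \S \ref{ss:gram}, and assume from now on that $(V,\omega)$ is universal and homogeneous.

\begin{theorem} \label{thm:main}
For every pure tuple $\ulambda$ and every $m \ge 0$, the map \eqref{eq:ringmap} is an isomorphism. In other words, the coordinates of the Gram map are algebraically independent and generate $\cP(V^m)^G$.
\end{theorem}

Taking $\ulambda=[(n)]$ and the monomial basis of $\Sym^n(E)$ gives Theorem~\ref{thm:intro}. The proof uses two lemmas. The first constructs the section.

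\begin{lemma} \label{lem:section}
There is an affine-linear map $s \colon A \to V^m$ such that, for every $a \in A$, the map $s(a) \colon E \to V$ is injective and $q(s(a))=a$.
\end{lemma}

\begin{proof}
Choose a basis $a_1, \ldots, a_N$ of $A$ in which each $a_j$ lies in a single summand $\bS_{\lambda_i}(E)^*$, and let $n_j=\vert \lambda_i \vert \ge 1$ be the degree of that summand. Let $W=E^{N+1}$, with projections $p_0, \ldots, p_N \colon W \to E$. For $x \in k$, consider the $\ulambda$-structure
\begin{displaymath}
H(x)=\sum_{j=1}^N \frac{1}{n_j} (p_0+xp_j)^*a_j
\end{displaymath}
on $W$. By \eqref{eq:degree}, it is a polynomial in $x$ with coefficients in $\bS_{\ulambda}(W)^*$. Let $\eta$ be the coefficient of $x^1$. For $a=\sum_j t_ja_j \in A$, define an injection
\begin{displaymath}
\sigma_a \colon E \to W, \qquad \sigma_a(e)=(e, t_1e, \ldots, t_Ne).
\end{displaymath}
It depends affine-linearly on $a$. Since $(p_0+xp_j) \circ \sigma_a=(1+xt_j)\,\id_E$, we have
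\begin{displaymath}
\sigma_a^*H(x)=\sum_{j=1}^N \frac{(1+xt_j)^{n_j}}{n_j}\, a_j.
\end{displaymath}
Comparing coefficients of $x^1$ gives $\sigma_a^*\eta=\sum_j t_ja_j=a$. By universality, there is an embedding $\iota \colon (W,\eta) \to (V,\omega)$. Put $s(a)=\iota \circ \sigma_a$. This is injective, and $q(s(a))=\sigma_a^*\iota^*\omega=a$.
\end{proof}

\begin{lemma} \label{lem:dense}
If $h \in \cP(V^m)$ vanishes on all injective maps $E \to V$, then $h=0$.
\end{lemma}

\begin{proof}
Let $v \in V^m$. A universal space is infinite dimensional, so there is an injection $w \colon E \to V$ with $w(E) \cap v(E)=0$. Then $v+tw$ is injective for all $t \ne 0$. The polynomial $t \mapsto h(v+tw)$ thus has infinitely many roots, and so it vanishes at $t=0$ too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s$ be as in Lemma~\ref{lem:section}. Since $q \circ s=\id_A$, the map $q^*$ is injective.

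Now let $f \in \cP(V^m)^G$. As $s$ is affine-linear, $F=f \circ s$ is a polynomial on $A$ (\S \ref{ss:forms}). If $v \colon E \to V$ is injective, then $v$ and $s(q(v))$ are two embeddings of the same $\ulambda$-space $(E,q(v))$ into $(V,\omega)$. By homogeneity they differ by an element of $G$, and so
\begin{displaymath}
f(v)=f(s(q(v)))=F(q(v)).
\end{displaymath}
Lemma~\ref{lem:dense}, applied to $f-q^*F$, now gives $f=q^*F$. Hence $q^*$ is surjective.
\end{proof}

\begin{remark} \label{rmk:credit}
For a single multi-linear form, Lemma~\ref{lem:section} is implicit in the proof of \cite[Lemma~3.3]{HS1}. That proof constructs a universal space by means of an explicit embedding, and the formula for the embedding is affine-linear in the coefficients of the form. A similar substitution appears in \cite[\S 2.4]{BDDE}. Freed and Hopkins \cite[Appendix]{FH} use the related device of rescaling several copies of a space independently in order to prove that a map is polynomial. What we add is the observation that such a section yields all of Theorem~\ref{thm:main}, together with the formula for $\eta$, which treats all symmetry types at once.
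\end{remark}

\begin{remark} \label{rmk:tensor}
The map \eqref{eq:ringmap} commutes with rescaling the $m$ basis vectors of $E$. Taking the part of degree one in each vector identifies $\Hom_G(V^{\otimes m},k)$ with the weight space of weight $(1,\ldots,1)$ in $\Sym(\bS_{\ulambda}(k^m))$. By Schur--Weyl duality, this is the description of tensor invariants in \cite[Proposition~3.1]{DS}, from which the original proof starts.
\end{remark}

\begin{remark}
The identity $\sigma_a^*\eta=a$ also explains the automatic algebraicity in \cite[\S 3.3]{DS}, a version of which was proved for real vector spaces in \cite[Appendix]{FH}. Let $\umu$ be any tuple, and let $\theta \colon \bS_{\ulambda}(-)^* \to \bS_{\umu}(-)^*$ be a natural transformation of set-valued functors on finite dimensional vector spaces. Then
\begin{displaymath}
\theta_E(a)=\theta_E(\sigma_a^*\eta)=\sigma_a^*(\theta_W(\eta)),
\end{displaymath}
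and the right side is a polynomial in $a$ by \eqref{eq:degree}.
\end{remark}

\end{document}
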